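\documentclass[aps,eqsecnum,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}
\def\B{{\cal B}}
\def\CP{{\it CP}~}
\def\acp{{\cal A}_{C\!P}}
\def\ov{\overline}
\def\re{{\rm Re}}
\def\im{{\rm Im}}

\centerline{\large\bf Isospin Interference and {\it CP} Violation}
\vskip 0.2cm
\centerline{\large\bf in $B^-\to K^+K^-\pi^-$ and $B^-\to \pi^+\pi^-\pi^-$ Decays}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\bigskip

\small
We relate the decays $B^-\to K^+K^-\pi^-$ and $B^-\to\pi^+\pi^-\pi^-$ wave by wave, keeping both isospin components of the kaon pair. We find the following.
(i) The reported factor-of-seven conflict between the $f_2(1270)$ rates in the two modes is largely removed by the $a_2(1320)$, which decays to $K^+K^-$ but not to $\pi^+\pi^-$. We prove that the two Breit-Wigner amplitudes remain coherent for any common form factor, barrier factor or mass cut. For equal production amplitudes the $K^+K^-$ $D$ wave is enhanced by a factor between 3.68 and 4.13. Its branching fraction becomes $(0.24\pm0.05)\times10^{-6}$, and the deviation from experiment drops from $5.5\sigma$ to $2.0\sigma$.
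(ii) The same bound, applied to $\rho(1450)$ and $\omega(1420)$, accommodates the large $P$ wave if the BaBar value of the $\rho(1450)$ branching ratio is used.
(iii) We determine all the rates that two-channel $\pi\pi\leftrightarrow K\ov K$ rescattering can produce. To generate the $-66\%$ asymmetry of the $K^+K^-$ $S$ wave, it needs a $B^-$--$B^+$ difference of $(1.50\pm0.17)\times 10^{-6}$ in the $\pi^+\pi^-$ $S$ wave. The LHCb isobar fit leaves at most $(0.21\pm0.39)\times10^{-6}$. The usual explanation of this asymmetry is thus disfavored at $3\sigma$, for any parametrization of the $S$ matrix.
(iv) In the absence of an $s\bar s$ source, rescattering generates the asymmetry only through interference between the isoscalar and isovector kaon pairs. The $S$-wave asymmetry of $B^-\to K_SK_S\pi^-$ is then large and positive, whereas the usual mechanism predicts $-66\%$.

\pagebreak

\section{Introduction}

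In 2014 LHCb reported \CP asymmetries of opposite sign in $B^\pm\to\pi^\pm\pi^+\pi^-$ and $B^\pm\to\pi^\pm K^+K^-$ for pair masses between 1.0 and 1.5 GeV \cite{LHCb14}. Amplitude analyses of both modes followed \cite{LHCbKK,LHCb3piL,LHCb3piD}. At low mass the $K^+K^-$ system was described mainly by $f_2(1270)$, $\rho(1450)$ and an $S$-wave term attributed to $\pi\pi\leftrightarrow K\ov K$ rescattering. The last of these carries an asymmetry of $-66\%$.

Cheng and Chua \cite{CC} studied these results in the factorization approach and met a difficulty in each of the three waves. (i) The branching fraction of $B^-\to f_2(1270)\pi^-$ comes out as $(17.1\pm3.2)\times10^{-6}$ from the kaon mode and $(2.4\pm0.5)\times10^{-6}$ from the pion mode. They suggested that the former is an experimental overestimate. (ii) The $\rho(1450)$ appears to couple much more strongly to kaons than to pions. (iii) The $S$-wave asymmetry could be fitted with a free phase, but the corresponding rate was four times smaller than the measured one.

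Several aspects of the problem have been studied further. Finite-width corrections to the $f_2(1270)$ rate \cite{CCC} are much too small to explain (i), which to our knowledge is still open. The $P$ wave has been calculated with time-like kaon form factors, including the $\rho$ and $\omega$ families \cite{Wang,ZLL}. Abreu, Ikeno and Oset \cite{AIO} showed that $f_0(980)$ and $a_0(980)$ interfere constructively in the $K^+K^-$ spectrum and destructively in $K^0\ov K^0$. As for \CP violation, the prevailing view is that $\pi\pi\leftrightarrow K\ov K$ rescattering produces the two opposite asymmetries, which compensate each other by virtue of $C\!PT$ \cite{Wolfenstein,Bediaga}. This model has been refined with dispersive scattering amplitudes \cite{Garrote}. Heuser {\it et al.} \cite{Heuser} have developed a dispersive treatment of $B\to K\pi\pi$ below the $K\ov K$ threshold and found the isotensor wave to be essential. Two-channel sum rules and isospin interference in $D$ decays are discussed in \cite{Pich}.

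In this work we show that a comparison of the two modes must include the isospin component of $K^+K^-$ that has no counterpart in $\pi^+\pi^-$. In the $D$ wave this is the $a_2(1320)$. Its interference with $f_2(1270)$ is familiar from two-photon physics \cite{FLR}, but it was included in neither \cite{LHCbKK} nor \cite{CC}. We derive a bound on this interference which is free of form-factor uncertainties. We then test the $C\!PT$ compensation in the $S$ wave alone, where it has to hold, and find that the data disfavor it. Finally we identify the channel in which the compensation should occur if the decay has no $s\bar s$ source. All numbers follow by elementary arithmetic from published results, and no new fit is made.

The paper is organized as follows. Resonant contributions and rescattering in $B^-\to K^+K^-\pi^-$ are treated in Sec.~II. The $S$-wave sum rule is confronted with $B^-\to\pi^+\pi^-\pi^-$ in Sec.~III, and predictions for $B^-\to K_SK_S\pi^-$ are given in Sec.~IV. We conclude in Sec.~V. Appendix A lists the inputs, while Appendices B and C contain the proofs.

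\section{$B^\pm\to\pi^\pm K^+K^-$ Decays}

We assume isospin symmetry and treat the bachelor pion as a spectator (the `2+1' approximation). The LHCb isobar components in the $K^+K^-$ and $\pi^+\pi^-$ systems are identified with the partial waves of these pairs, so that projections of crossed-channel terms are neglected.

Let $A_i^\mp(s)$ be the amplitude for $B^\mp$ to decay into a pion and a pair $i$ of spin $\ell$ and mass $\sqrt s$. Phase space is absorbed into it, so that $\B_i^\mp=\int|A_i^\mp|^2ds$. We write
\begin{equation}
\B_i={1\over2}(\B_i^-+\B_i^+),\qquad \Delta_i=\B_i^--\B_i^+=2\,\acp\,\B_i .
\end{equation}
The measured values are collected in Table \ref{tab:data}.

\begin{table}[t]
\caption{Branching fractions and rate differences, in units of $10^{-6}$, obtained from the LHCb isobar fits \cite{LHCbKK,LHCb3piL} and the total rates in Appendix A. Errors are added in quadrature.}
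\label{tab:data}
\begin{ruledtabular}
\begin{tabular}{llccc}
Pair & Contribution & $\B$ & $\acp(\%)$ & $\Delta$\\
\hline
$K^+K^-$ & $f_2(1270)$ & $0.387\pm0.058$ & $26.7\pm11.3$ & $0.21\pm0.09$\\
 & $\rho(1450)$ & $1.58\pm0.11$ & $-10.9\pm5.0$ & $-0.35\pm0.16$\\
 & $S$ wave (rescattering) & $0.846\pm0.079$ & $-66.4\pm4.2$ & $-1.12\pm0.13$\\
\hline
$\pi^+\pi^-$ & $f_2(1270)$ & $1.48\pm0.26$ & $46.8\pm7.7$ & $1.39\pm0.33$\\
 & $\rho(1450)$ & $0.86\pm0.32$ & $-12.9\pm36.1$ & $-0.22\pm0.62$\\
 & $S$ wave (total) & $4.18\pm0.61$ & $14.4\pm2.8$ & $1.20\pm0.29$\\
 & ~~$\sigma$ & $4.15\pm0.84$ & $16.0\pm2.8$ & $1.33\pm0.35$\\
 & ~~rescattering & $0.23\pm0.08$ & $44.7\pm19.3$ & $0.21\pm0.12$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In terms of the amplitudes $A_I$ for a kaon pair of isospin $I$,
\begin{equation}\label{eq:iso}
A_{K^+K^-}={A_0+A_1\over\sqrt2},\qquad A_{K^0\ov K^0}={A_0-A_1\over\sqrt2}.
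\end{equation}
The pair has $G=(-1)^{\ell+I}$, while two pions always have $G=+1$. Hence the pion mode gives information only on $A_0$ for even $\ell$ and only on $A_1$ for odd $\ell$.

The other component is not suppressed. In the color-allowed tree amplitude the pion is emitted from the $W$, and the recoiling system consists of the $u$ quark from $b\to u$ and the spectator $\bar u$. A $u\bar u$ source feeds $I=0$ and $I=1$ equally. If the two components had the same line shape, $K^+K^-$ would receive twice the amplitude inferred from the pion mode, and four times the rate. We now determine how much of this factor survives for the physical resonances.

\subsection{Resonant contributions}

Let $R_1$ be a resonance seen in $\pi^+\pi^-$ and $R_2$ its partner of opposite $G$ parity. They do not mix in the isospin limit. With constant widths, as in \cite{CC}, the $K^+K^-$ amplitude reads
\begin{equation}\label{eq:two}
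A_{K^+K^-}=\sqrt{\B_1}\,(\varphi_1+z\varphi_2),\qquad
\varphi_j(s)={N_j\,w(s)\over s-m_j^2+i\gamma_j},\qquad \gamma_j=m_j\Gamma_j .
\end{equation}
The constants $N_j>0$ normalize $\varphi_j$ to unity. The branching fraction through $R_j$ alone is $\B_j$, and $z=|z|e^{i\chi}$ with $|z|^2=\B_2/\B_1$. The function $w(s)$ is common to the two states and otherwise arbitrary. It contains the $B$ transition form factor, phase space, barrier factors and any cut on $s$.

In terms of the overlap $O=\int\varphi_1^*\varphi_2\,ds$, the total rate is $E\,\B_1$ and the rate projected onto the line shape of $R_1$ is $E'\B_1$, where
\begin{equation}
E=1+|z|^2+2\,\re(zO),\qquad E'=|1+zO|^2 .
\end{equation}
Define $O_0>0$ and $\psi$ by
\begin{equation}\label{eq:O0}
O_0\,e^{-i\psi}={2\sqrt{\gamma_1\gamma_2}\over\gamma_1+\gamma_2+i(m_2^2-m_1^2)} .
\end{equation}
We prove in Appendix B that, for every $w$,
\begin{equation}\label{eq:overlap}
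\re\,(e^{i\psi}O)\geq O_0 ,
\end{equation}
with $O=O_0e^{-i\psi}$ when $w$ is constant on the real axis. No common weight can therefore make $|O|$ smaller than it is for bare Breit-Wigner functions. It follows that
\begin{equation}\label{eq:E}
\cos(\psi-\chi)+|z|\,O_0\;\leq\;\sqrt{E'}\;\leq\;\sqrt{E}\;\leq\;1+|z| .
\end{equation}
Since $E$ and $E'$ lie in the same interval, it does not matter which of them we compare with a fit that uses a single resonance.

\vskip 0.3cm
\noindent 1. $f_2(1270)$ and $a_2(1320)$
\vskip 0.1cm
The inputs of Appendix A give $\gamma_1=0.2381$, $\gamma_2=0.1410$ and $m_2^2-m_1^2=0.1108$, all in GeV$^2$. Hence
\begin{equation}\label{eq:Dnum}
O_0=0.928,\qquad \psi=16.3^\circ .
\end{equation}
Let $\zeta$ be the ratio of the amplitudes for $B^-\to a_2^0\pi^-$ and $B^-\to f_2\pi^-$. Using the narrow width relation for $\B_1$ and $\B_2$, we have
\begin{equation}
z=\zeta\left[{\B(a_2\to K\ov K)\over\B(f_2\to K\ov K)}\right]^{1/2}=1.032\,\zeta .
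\end{equation}
The sign follows from the quark content. Both $f_2\simeq(u\bar u+d\bar d)/\sqrt2$ and $a_2^0=(u\bar u-d\bar d)/\sqrt2$ decay to $K^+K^-$ through their $u\bar u$ component \cite{FLR}. The corresponding destructive interference in $\gamma\gamma\to K_SK_S$ has been observed \cite{BelleGG}.

A tensor meson cannot be emitted by the local weak currents. In factorization both states are therefore produced only through the $B\to u\bar u$ transition, and nonet symmetry gives $\zeta=1$ for either charge of the $B$. Calculations beyond naive factorization also give nearly equal rates for the two modes \cite{Tensor}. Equation (\ref{eq:E}) then yields
\begin{equation}\label{eq:ED}
3.68\leq E'\leq E\leq4.13 ,
\end{equation}
and $E=3.90$ for constant $w$.

\vskip 0.3cm
\noindent 2. $\rho(1450)$ and $\omega(1420)$
\vskip 0.1cm
Here $O_0=0.972$ and $\psi=-9.0^\circ$. The $K\ov K$ width of $\omega(1420)$ is not known. If production amplitudes and couplings obey nonet symmetry, then
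\begin{equation}
z^2={\Gamma_1\over\Gamma_2}\,{m_1^2\over m_2^2}\left({m_2^2-4m_K^2\over m_1^2-4m_K^2}\right)^{3/2}=1.20,
\qquad 4.21\leq E'\leq E\leq4.39 .
\end{equation}

\subsection{Final-state rescattering}

The usual explanation of the $S$-wave asymmetry \cite{Bediaga,Garrote} rests on two hypotheses:
\begin{itemize}
\item[(H1)] The relevant strong phases come from rescattering within the pair.
\item[(H2)] The $S$ wave consists of the isoscalar $\pi\pi$ and $K\ov K$ channels only.
\end{itemize}
Under (H1), unitarity and $C\!PT$ imply $A^+=S(A^-)^*$ to all orders in the rescattering (see Appendix C). The strong $S$ matrix conserves $\ell$ and $I$. The rate differences must therefore cancel at each $s$, separately for each spin and isospin \cite{Wolfenstein}. For the $S$ wave, neglecting multimeson states,
\begin{equation}\label{eq:full}
\Delta_{\pi^+\pi^-}+\Delta_{\pi^0\pi^0}+\Delta_{K^+K^-}+\Delta_{K^0\ov K^0}+\Delta_{\pi^0\eta}=0 .
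\end{equation}
Under (H2) the charged pairs make up $2/3$ of the $\pi\pi$ rate and $1/2$ of the $K\ov K$ rate. Then
\begin{equation}\label{eq:sum}
\Delta_{\pi^+\pi^-}=-{4\over3}\,\Delta_{K^+K^-},\qquad \Delta_{K^0\ov K^0}=\Delta_{K^+K^-}.
\end{equation}
The first relation has a known analog in $D$ decays \cite{Pich}. The factor $4/3$ is missed when the isoscalar $S$ matrix is applied directly to the charged states.

The two-channel problem can be solved completely. Let $p$ and $k$ be the {\it CP}-averaged differential rates of the isoscalar $\pi\pi$ and $K\ov K$ channels, let $d_i=|A_i^-|^2-|A_i^+|^2$, and let $\eta$ be the elasticity, with $0<\eta<1$. We show in Appendix C that a set of rates is allowed if and only if
\begin{equation}\label{eq:ellipse}
d_\pi=-d_K\qquad{\rm and}\qquad {(p-k)^2\over\eta^2}+{d_K^2\over1-\eta^2}\leq(p+k)^2 .
\end{equation}
The phase shifts do not appear. Thus no improvement in the scattering input can change the sum rule, and the only further constraint is the inequality. The latter implies $d_K^2\leq4(1-\eta^2)pk$. By the Schwarz inequality, in any mass interval with $\eta\geq\eta_{\rm min}$,
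\begin{equation}
[\acp(K^+K^-)]^2\leq(1-\eta_{\rm min}^2)\,{3\,\B_{\pi^+\pi^-}\over4\,\B_{K^+K^-}} .
\end{equation}

It was argued in \cite{CC} that the rescattering rates are overestimated by a factor of 4, because LHCb used the off-diagonal element of $S$ in place of that of $S^{1/2}$. With $\eta=\cos\phi$, the ratio of their moduli is $\sin\phi/\sin(\phi/2)=\sqrt{2(1+\eta)}$, which is close to 2 and nearly constant. LHCb fits a free complex coefficient for this term, and a constant factor cancels in the fit fraction. We therefore use the measured rates without rescaling.

Let us turn to the origin of the asymmetry. As in \cite{Daub,Heuser}, we write the amplitude as a sum over $u\bar u$, $d\bar d$ and $s\bar s$ sources with coefficients $U$, $D$ and $C_s$. By isospin,
\begin{equation}\label{eq:source}
A_i^{I=0}=(U+D)\,\Gamma_i^n+C_s\,\Gamma_i^s,\qquad A_i^{I=1}=(U-D)\,\Gamma_i^1 .
\end{equation}
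The functions $\Gamma_i(s)$ are {\it CP} even and contain all the rescattering. Under (H1) the coefficients for $B^+$ are the complex conjugates of those for $B^-$. For two isoscalar channels one finds (see Appendix C)
\begin{equation}\label{eq:det}
d_K=2\sqrt{1-\eta^2}\;\im[(U+D)^*C_s]\;e^{-i(\delta_\pi+\delta_K)}\left(\Gamma_\pi^n\Gamma_K^s-\Gamma_K^n\Gamma_\pi^s\right).
\end{equation}
Isoscalar rescattering thus generates no asymmetry without an $s\bar s$ source.

In $b\to s$ decays the penguin supplies such a source at leading order, and its interference with the nonstrange one has been used to describe $B\to KKK$ \cite{LZ}. The present case is different. If the pair comes from $s\bar s$, the bachelor pion must contain both the $d$ quark from $b\to d$ and the spectator. The $s\bar s$ line is then disconnected, as in the OZI-suppressed decay $B^-\to\phi\pi^-$, whose fit fraction is only $0.3\%$ \cite{LHCbKK}. This suggests replacing (H2) by
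\begin{itemize}
\item[(H3)] Equation (\ref{eq:source}) holds with $C_s=0$.
\end{itemize}
This remains a hypothesis. Singlet production of scalars, or different SU(3) breaking at the tree and penguin vertices, would give an effective $C_s$.

Under (H3) all channels of isospin $I=0$ or 1 share one asymmetry $a_I(s)$, that of $|U+D|^2$ or $|U-D|^2$ respectively. This is true for any number of channels and does not require (H1). A purely isoscalar $S$ wave would then have the same asymmetry in $K^+K^-$ as in $\pi^+\pi^-$.

If (H1) holds as well, then $a_0=a_1=0$. The charged kaons nevertheless show an asymmetry. From Eq. (\ref{eq:iso}),
\begin{equation}
|A_{K^+K^-}|^2-|A_{K^0\ov K^0}|^2=2\,\re\left[(U+D)^*(U-D)\,\Gamma_K^{n*}\Gamma_K^1\right],
\end{equation}
where $(U+D)^*(U-D)=|U|^2-|D|^2-2i\,\im(U^*D)$. Only the last term is {\it CP} odd. Hence
\begin{equation}\label{eq:new}
d_{K^+K^-}=-d_{K^0\ov K^0}=4\,\im(U^*D)\,\im(\Gamma_K^{n*}\Gamma_K^1).
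\end{equation}
The weak phase is that between the $u\bar u$ source, dominated by the tree, and the $d\bar d$ source, dominated by the penguin. The strong phase is that between the $f_0$ and $a_0$ channels. The compensation takes place in $K^0\ov K^0$ and does not involve the pions.

\subsection{Numerical results and discussions}

\begin{table}[t]
\caption{Branching fractions of the $K^+K^-$ partial waves, in units of $10^{-6}$, predicted from the pion mode without and with the isospin partner.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Wave & Without & With & Expt & Expt/without & Expt/with\\
\hline
$D$ & $0.061\pm0.012$ & $0.24\pm0.05$ & $0.39\pm0.06$ & 6.4 & 1.6\\
$P$ & $0.26\pm0.14$ & $1.1\pm0.6$ & $1.58\pm0.11$ & 6.0 & 1.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{$f_2(1270)$}

The pion mode gives $\B(B^-\to f_2\pi^-)=(2.64\pm0.46)\times10^{-6}$, so that $\B_1=(0.061\pm0.012)\times10^{-6}$. With the present total rates, the factor of seven in \cite{CC} becomes 6.4 and amounts to $5.5\sigma$. Including the $a_2(1320)$, we obtain
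\begin{equation}
\B(B^-\to(K^+K^-)_D\,\pi^-)=(0.237\pm0.047\pm0.014)\times10^{-6}.
\end{equation}
The first error comes from the measured inputs, and the second covers the range (\ref{eq:ED}). The result is $2.0\sigma$ below experiment (see Table \ref{tab:res}). Equivalently, the value of $\B(B^-\to f_2\pi^-)$ extracted from the kaon mode falls from $(16.8\pm3.0)\times10^{-6}$ to $(4.3\pm0.8)\times10^{-6}$. An experimental error of a factor of seven is no longer needed.

These errors do not include corrections to $\zeta=1$. A 20\% change in $\zeta$ shifts $E$ by about 0.8. For a phase $|\chi|\leq15^\circ$, Eq. (\ref{eq:E}) still gives $E'>3.2$.

The argument can also be reversed. The last inequality of Eq. (\ref{eq:E}) holds for arbitrary line shapes and for {\it CP}-averaged rates. Applied to the measured $D$ wave, it gives $\sqrt{\B_2}\geq(0.376\pm0.053)\times10^{-3}$. If the $a_2(1320)$ saturates the isovector $D$ wave, then with Gaussian errors
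\begin{equation}
\B(B^-\to a_2(1320)^0\pi^-)\gtrsim3\times10^{-6}\qquad(95\%~{\rm C.L.}).
\end{equation}
This bound does not depend on $\zeta$ and can be checked in $a_2^0\to\pi^+\pi^-\pi^0$.

\subsubsection{$\rho(1450)$}

The conflict found in \cite{CC} was with the BaBar result \cite{BaBarR}
\begin{equation}
{\B(\rho(1450)\to K^+K^-)\over\B(\rho(1450)\to\pi^+\pi^-)}=0.307\pm0.117 .
\end{equation}
Table \ref{tab:res} shows that it disappears for $E\simeq4.3$. The relevance of the $\omega$ family is already known \cite{Wang}. Equation (\ref{eq:E}) adds that the coherence cannot be spoiled by a common form factor.

This conclusion is weaker than that for the $D$ wave. SU(3) would give about 0.1 for the above ratio, and the BaBar value may include the $\rho(770)$ tail \cite{Wang}. With the SU(3) value the two excited states alone give only $0.4\times10^{-6}$. We therefore do not regard the $P$-wave problem as settled.

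\section{$B^\pm\to\pi^\pm\pi^+\pi^-$ Decays}

We now test Eq. (\ref{eq:sum}) in the window $W$ defined by $2m_K<\sqrt s<1.5$ GeV. It contains the rescattering terms of both LHCb fits. The kaon data require
\begin{equation}\label{eq:need}
\Delta_{\pi^+\pi^-}^W=(1.50\pm0.17)\times10^{-6}.
\end{equation}
The pion rescattering term supplies only $0.21\times10^{-6}$. However, the sum rule refers to the whole $S$ wave, including the $\sigma$ and its interference with this term.

These contributions can be obtained without knowing the rescattering line shape. Outside $W$ the isobar $S$ wave is just the $\sigma$, whose asymmetry does not depend on $s$. If a fraction $f_\sigma$ of the $\sigma$ rate lies in $W$, then
\begin{equation}
\Delta_{\pi^+\pi^-}^W=\Delta_S-(1-f_\sigma)\,\Delta_\sigma ,
\end{equation}
where $\Delta_S$ and $\Delta_\sigma$ are the total $S$-wave and $\sigma$ entries of Table \ref{tab:data}. The interference of the two Bose-symmetric bands is neglected, in keeping with the `2+1' approximation. We show in Appendix A that $f_\sigma<0.25$. The value most favorable to the sum rule is therefore
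\begin{equation}\label{eq:have}
\Delta_{\pi^+\pi^-}^W=(0.21\pm0.39)\times10^{-6}.
\end{equation}
We have treated the errors of $\Delta_S$ and $\Delta_\sigma$ as uncorrelated. They refer to nearly the same events, and a positive correlation would reduce the error.

Equations (\ref{eq:need}) and (\ref{eq:have}) differ by $3.0\sigma$. The difficulty is not peculiar to the isobar model. LHCb reports that the $S$-wave asymmetry is positive up to $2m_K$ and appears to change sign there, in the isobar, $K$-matrix and quasi-model-independent descriptions alike \cite{LHCb3piL}. Just above threshold it thus seems to have the same sign as the kaon asymmetry, while Eq. (\ref{eq:sum}) demands the opposite sign at every $s$.

It is easy to see why the inclusive data suggested a compensation. The region $1.0<m_{\pi^+\pi^-}<1.5$ GeV contains 4329 of the 24907 events of \cite{LHCb14} and has an asymmetry of $17.2\%$. Ignoring efficiency variations, this corresponds to $\Delta\simeq1.0\times10^{-6}$. The $f_2(1270)$ lies mostly in this region and has $\Delta=(1.39\pm0.33)\times10^{-6}$, which is enough to account for it. The positive pion asymmetry is thus a $D$-wave effect, while the negative kaon asymmetry is an $S$-wave effect. Rescattering of the pair cannot connect them.

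The test concerns (H1) and (H2) together. The isoscalar balance could be restored by strong phases in the source, if they produced a net difference of about $-1.9\times10^{-6}$ in $W$. In that case most of the kaon asymmetry would not be due to rescattering. Alternatively, an isotensor amplitude \cite{Heuser} could shift the compensation to $\pi^0\pi^0$, which would need $\Delta_{\pi^0\pi^0}^W\simeq2.0\times10^{-6}$ in the $S$ wave. We cannot exclude these possibilities, nor a contribution from four-pion states. Each of them keeps the kaon pair isoscalar, so they can all be distinguished from Eq. (\ref{eq:new}) with neutral kaons.

\section{$B^\pm\to\pi^\pm K_SK_S$ Decays}

A $K_SK_S$ pair has even $\ell$ and carries half of the corresponding $K^0\ov K^0$ rate. The limits on the total branching fraction at 90\% C.L. are $0.51\times10^{-6}$ from BaBar \cite{BaBarKs} and $0.87\times10^{-6}$ from Belle \cite{BelleKs}.

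\subsection{$S$ wave}

For a purely isoscalar kaon pair, Eq. (\ref{eq:iso}) gives $\B_{K_SK_S}=(0.42\pm0.04)\times10^{-6}$ and $\acp=-66\%$. Under (H1) and (H3), Eq. (\ref{eq:new}) gives instead $\Delta_{K^0\ov K^0}=-\Delta_{K^+K^-}$, that is,
\begin{equation}\label{eq:Ks}
\acp(K_SK_S)\;\B_{K_SK_S}=+(0.28\pm0.03)\times10^{-6}.
\end{equation}
Since $\acp\leq1$, this is also a lower bound on the branching fraction. Taking the central value together with the BaBar limit, we obtain
\begin{equation}\label{eq:window}
0.28\times10^{-6}\leq\B_{K_SK_S}<0.51\times10^{-6},\qquad \acp(K_SK_S)>+55\% .
\end{equation}

The lower bound can be attained. Take $U=1$ and $D=-ir$ for $B^-$, with $\Gamma_K^n=ge^{-i\theta}$, $\Gamma_K^1=ge^{i\theta}$ and $\tan\theta=r$. Then $A_{K^+K^-}^\mp\propto1\mp r^2$ and $A^+_{K^0\ov K^0}=0$. The measured asymmetry $-2r^2/(1+r^4)=-0.664$ corresponds to $r=0.62$ and a strong phase difference $2\theta=63^\circ$. This example shows only that the hypotheses are compatible with the kaon data. We have not calculated the sign or size of the $K^+K^-$ asymmetry, which enters as an input.

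Hypothesis (H1) is unlikely to be exact, since charm loops give the sources their own strong phases. The predicted sign is stable against such effects. Assume (H3) alone, with $a_0(s),\,a_1(s)\geq-a_*$ for some $a_*\geq0$. Summing over the two isospins gives
\begin{equation}
\Delta_{K^+K^-}+\Delta_{K^0\ov K^0}\geq-2a_*\,(\B_{K^+K^-}+\B_{K^0\ov K^0}).
\end{equation}
With $\B_{K^0\ov K^0}<1.02\times10^{-6}$ and central values for the other inputs,
\begin{equation}
\Delta_{K^0\ov K^0}\geq(1.12-3.73\,a_*)\times10^{-6}.
\end{equation}
The $K_SK_S$ asymmetry therefore stays positive unless one of the sources has an asymmetry of its own below $-30\%$.

\subsection{$D$ wave}

The tensor resonances interfere destructively in $K^0\ov K^0$. Equations (\ref{eq:overlap}) and (\ref{eq:Dnum}) imply $\re\,O\geq0.786$ (see Appendix B). For real positive $z$,
\begin{equation}
{\B_{K_SK_S}\over\B_{K^+K^-}}={1\over2}\,{1+z^2-2z\,\re\,O\over1+z^2+2z\,\re\,O}<0.10
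\qquad(0.8\leq z\leq1.7).
\end{equation}
This range contains both the nonet value $z=1.03$ and the value $z\simeq1.6$ that reproduces the central LHCb rate. If the $D$ wave were due to the $f_2(1270)$ alone, the ratio would be $1/2$ whatever its normalization. A measurement of this ratio would thus decide between $a_2(1320)$ interference and the experimental overestimate proposed in \cite{CC}.

\section{Conclusions}

We have compared $B^-\to K^+K^-\pi^-$ with $B^-\to\pi^+\pi^-\pi^-$ in each partial wave, retaining both isospins of the kaon pair. Our findings are as follows.

\begin{itemize}

\item The overlap of two Breit-Wigner amplitudes obeys the sharp bound (\ref{eq:overlap}) for any common weight. For equal production amplitudes, the $a_2(1320)$ enhances the $K^+K^-$ $D$ wave by a factor between 3.68 and 4.13. The $f_2(1270)$ discrepancy is reduced from a factor of 6.4 to 1.6, or from $5.5\sigma$ to $2.0\sigma$. The data imply $\B(B^-\to a_2^0\pi^-)\gtrsim3\times10^{-6}$.

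\item The $\omega(1420)$ can likewise reconcile the $P$ wave with the BaBar ratio for $\rho(1450)$. This relies on an unmeasured coupling, and it is insufficient if the ratio has its SU(3) value.

\item Equation (\ref{eq:ellipse}) is necessary and sufficient for a set of rates to arise from two-channel rescattering. Its sum rule is violated by the LHCb isobar fits at $3\sigma$. The opposite asymmetries of the two modes between 1.0 and 1.5 GeV belong to different partial waves.

\item Without an $s\bar s$ source, isoscalar rescattering generates no asymmetry. Interference between the isoscalar and isovector kaon pairs does, and it is compensated in $K^0\ov K^0$.

\item The decay $B^-\to K_SK_S\pi^-$ tests both interference effects. Its $D$ wave should be less than a tenth of that in $K^+K^-$. Under (H1) and (H3), its $S$ wave has a branching fraction within a factor of two of the present limit and an asymmetry above $+55\%$, in contrast to $-66\%$ for an isoscalar pair.

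\end{itemize}

\appendix

\section{Input parameters}

For the total rates we use the averages \cite{HFLAV}
\begin{equation}
\begin{split}
\B(B^-\to K^+K^-\pi^-)&=(5.16\pm0.26)\times10^{-6},\\
\B(B^-\to\pi^+\pi^-\pi^-)&=(16.46\pm0.48)\times10^{-6}.
\end{split}
\end{equation}
The masses and widths in MeV are $(1275.5,\,186.7)$ for $f_2(1270)$, $(1318.2,\,107)$ for $a_2(1320)$, $(1465,\,400)$ for $\rho(1450)$ and $(1410,\,290)$ for $\omega(1420)$ \cite{PDG}. We also take
\begin{equation}
\begin{split}
\B(f_2\to\pi\pi)&=(84.2^{+2.9}_{-0.9})\%,\qquad \B(f_2\to K\ov K)=(4.6^{+0.5}_{-0.4})\%,\\
\B(a_2\to K\ov K)&=(4.9\pm0.8)\%,
\end{split}
\end{equation}
with asymmetric errors symmetrized. The charged pairs make up $2/3$ of $\pi\pi$ and $1/2$ of $K\ov K$.

The LHCb $\sigma$ amplitude is a pole at $\sqrt{s}=(0.563-0.350\,i)$ GeV \cite{LHCb3piD}. Its spectrum is proportional to
\begin{equation}
{\rho(s)\over(s-x)^2+y^2},\qquad
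\rho(s)=\sqrt{1-{4m_\pi^2\over s}}\;{\lambda^{1/2}(m_B^2,s,m_\pi^2)\over m_B^2},
\end{equation}
where $x=0.194$ GeV$^2$, $y=0.394$ GeV$^2$ and $\lambda$ is the K\"all\'en function. One has $\rho\leq1$ everywhere and $\rho\geq0.77$ for $0.2\leq s\leq0.975$ GeV$^2$. The function $\arctan[(s-x)/y]$ takes the values 0.014, 1.103 and 1.381 at $s=0.2$, 0.975 and 2.25 GeV$^2$. Keeping only this one interval outside $W$, we find
\begin{equation}
f_\sigma\leq{0.278\over0.278+0.77\times1.089}<0.25 .
\end{equation}
For the Breit-Wigner form used in \cite{CC}, the same estimate gives 0.12.

\section{Overlap of two resonances}

The argument is of the type used for Kantorovich's reverse Schwarz inequality. Put $s_j=m_j^2-i\gamma_j$ and
\begin{equation}
h(s)={s-s_1\over s-s_2},\qquad c=h(s_2^*)={\gamma_1+\gamma_2-i(m_2^2-m_1^2)\over2\gamma_2}=|c|\,e^{-i\psi}.
\end{equation}
Then
\begin{equation}
h(s)-c={s_2-s_1\over2i\gamma_2}\;{s_2^*-s\over s-s_2}.
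\end{equation}
For real $s$ the last factor has unit modulus, so $h$ lies on a circle with center $c$ and radius $|s_2-s_1|/(2\gamma_2)$. Since $|c|^2-|s_2-s_1|^2/(4\gamma_2^2)=\gamma_1/\gamma_2$, the equation of this circle is
\begin{equation}\label{eq:circle}
2\,\re(c^*h)=|h|^2+\gamma_1/\gamma_2 .
\end{equation}

Let $\langle\cdots\rangle$ denote the average with the probability measure $|\varphi_1|^2ds$. The weight $w$ cancels in $\varphi_2/\varphi_1$, so that $\varphi_2=h\varphi_1/\langle|h|^2\rangle^{1/2}$ and $O=\langle h\rangle/\langle|h|^2\rangle^{1/2}$. Averaging Eq. (\ref{eq:circle}) gives
\begin{equation}
|c|\,\re(e^{i\psi}O)={\langle|h|^2\rangle+\gamma_1/\gamma_2\over2\langle|h|^2\rangle^{1/2}}\geq\sqrt{\gamma_1\over\gamma_2}.
\end{equation}
This is Eq. (\ref{eq:overlap}), because $\sqrt{\gamma_1/\gamma_2}/|c|=O_0$. For constant $w$, contour integration gives $\langle|h|^2\rangle=\gamma_1/\gamma_2$ and $\langle h\rangle=h(s_1^*)$. Hence $O=O_0e^{-i\psi}$ in this case, and the bound is sharp.

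The first inequality of Eq. (\ref{eq:E}) follows from
\begin{equation}
|1+zO|\geq\re\left[e^{i(\psi-\chi)}(1+zO)\right]\geq\cos(\psi-\chi)+|z|\,O_0 .
\end{equation}
The other two follow from $E-E'=|z|^2(1-|O|^2)$ and $|O|\leq1$.

Finally, $O$ lies in the segment of the unit disk cut off by Eq. (\ref{eq:overlap}). For the tensor mesons its real part is smallest at an end of the chord. Therefore $\re\,O\geq\cos(\psi+\arccos O_0)=\cos38.2^\circ=0.786$.

\section{Final State Interactions}

Under (H1) the amplitudes can be written as $A^-=S^{1/2}a$ and $A^+=S^{1/2}a^*$, where $a$ contains only weak phases and $S^{1/2}$ is symmetric and unitary \cite{CC}. Since $(S^{-1/2})^*=S^{1/2}$, eliminating $a$ gives $A^+=S(A^-)^*$. Conversely, any pair of vectors related in this way has the above form, with $a=S^{-1/2}A^-$. With two different weak phases, $a$ can be any complex vector.

For two channels,
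\begin{equation}
S=P\begin{pmatrix}\eta&i\epsilon\\ i\epsilon&\eta\end{pmatrix}P,\qquad
P={\rm diag}(e^{i\delta_\pi},e^{i\delta_K}),\qquad \epsilon=\sqrt{1-\eta^2}.
\end{equation}
Put $u=P^{-1}A^-$ and $v=P^{-1}A^+$. Then
\begin{equation}\label{eq:uv}
v_\pi=\eta u_\pi^*+i\epsilon u_K^*,\qquad v_K=\eta u_K^*+i\epsilon u_\pi^* .
\end{equation}
Introduce the Stokes parameters
\begin{equation}
N=|u_\pi|^2+|u_K|^2,\qquad Z=|u_\pi|^2-|u_K|^2,\qquad Y=2\,\im(u_\pi^*u_K).
\end{equation}
As $u$ varies at fixed $N$, the point $(Y,Z)$ covers exactly the disk $Y^2+Z^2\leq N^2$. Equation (\ref{eq:uv}) gives
\begin{equation}
|v_\pi|^2+|v_K|^2=N,\qquad |v_\pi|^2-|v_K|^2=(\eta^2-\epsilon^2)Z+2\eta\epsilon Y .
\end{equation}
The first relation means that $d_\pi=-d_K$ and $p+k=N$. The second yields
\begin{equation}
{p-k\over\eta}=\eta Z+\epsilon Y,\qquad {d_\pi\over\epsilon}=\epsilon Z-\eta Y .
\end{equation}
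This is an orthogonal transformation of $(Y,Z)$, which maps the disk onto itself. Both the necessity and the sufficiency of Eq. (\ref{eq:ellipse}) follow.

To derive Eq. (\ref{eq:det}), note that each source function satisfies $\Gamma=S\Gamma^*$. For $\tau=P^{-1}\Gamma$, the second relation in Eq. (\ref{eq:uv}) becomes $\tau_\pi=i(\tau_K^*-\eta\tau_K)/\epsilon$. Hence
\begin{equation}
\tau_\pi^n\tau_K^s-\tau_K^n\tau_\pi^s=-{2\over\epsilon}\,\im(\Gamma_K^{n*}\Gamma_K^s).
\end{equation}
On the other hand, Eq. (\ref{eq:source}) gives $d_K=-4\,\im[(U+D)^*C_s]\,\im(\Gamma_K^{n*}\Gamma_K^s)$. Combining the two expressions proves Eq. (\ref{eq:det}). The appearance of a determinant of the sources is known from the two-channel analysis of $D$ decays \cite{Pich}.

\end{document}
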